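\documentclass[a4paper,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand\BQ{{\mathbb{Q}}}
\newcommand\BZ{{\mathbb{Z}}}
\newcommand\CG{{\mathcal{G}}}
\newcommand\fp{{\mathfrak{p}}}
\newcommand\fq{{\mathfrak{q}}}
\newcommand\ac{{\mathrm{ac}}}
\newcommand\lra{\longrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Counterexamples to Greenberg's Conjecture L]{Counterexamples to Greenberg's weak Leopoldt conjecture for $p$-adic representations}
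\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenberg's Conjecture L asserts that $\Sha^2(K_\infty,\Sigma,D)=0$ for every $\BZ_p^m$-extension $K_\infty$ of a number field $K$ and every Galois module $D\cong(\BQ_p/\BZ_p)^n$. We disprove it for every prime $p$. Over the anticyclotomic $\BZ_p$-extension of an imaginary quadratic field, the Kummer module of a product of $t$ inert primes has $\Sha^2$ of corank exactly $t-1$ over the Iwasawa algebra. In general, the conjecture fails whenever more than $r_2(K)$ finite primes split completely in $K_\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a number field $K$ with $r_2(K)$ complex places. Let $K_\infty/K$ be a $\BZ_p^m$-extension with $m\ge1$, and put $\Gamma=\Gal(K_\infty/K)$ and $\Lambda=\BZ_p[[\Gamma]]$. Let $\Sigma$ be a finite set of places of $K$ containing those above $p$ and $\infty$. Let $K_\Sigma$ be the maximal extension of $K$ unramified outside $\Sigma$, and put $G_\Sigma=\Gal(K_\Sigma/K)$. For a discrete $G_\Sigma$-module $D$ which is isomorphic to $(\BQ_p/\BZ_p)^n$ as a group, set
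\[
\Sha^i(K_\infty,\Sigma,D)=\Ker\Bigl(H^i(K_\Sigma/K_\infty,D)\lra\prod_w H^i(K_{\infty,w},D)\Bigr),\qquad i=1,2,
\]
where $w$ runs over the places of $K_\infty$ above $\Sigma$.

For a finitely generated torsion-free subgroup $A\subset K^\times$, the \emph{Kummer module} of $A$ is
\[
D_A=\{x\in\overline K^\times: x^{p^k}\in A\text{ for some }k\ge0\}/A.
\]
It is an extension of $A\otimes\BQ_p/\BZ_p$ by $\mu_{p^\infty}$, namely the $p$-power torsion of the $1$-motive $[A\to\mathbb G_m]$ of \cite[\S10]{Del74}. It is a $G_\Sigma$-module when $A$ consists of $\Sigma$-units. We write $D_a$ when $A$ is generated by one element $a$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $K$ be an imaginary quadratic field with anticyclotomic $\BZ_p$-extension $K^{\ac}$. Let $a=q_1\cdots q_t$ be a product of $t\ge1$ distinct primes which are inert in $K$ and different from $p$. Suppose that $\Sigma$ contains the primes dividing $a$. Then for $i=1,2$,
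\[
\corank_\Lambda\Sha^i(K_\infty,\Sigma,D_a)=
\begin{cases}
t-1&\text{if }K_\infty=K^{\ac},\\
0&\text{otherwise.}
\end{cases}
\]
If $\Sigma$ consists of the places dividing $pa\infty$, then $\Sha^2(K^{\ac},\Sigma,D_a)=H^2(K_\Sigma/K^{\ac},D_a)$.
\end{theorem}

Greenberg conjectured that
\begin{equation}\label{eq:L}\tag{L}
\Sha^2(K_\infty,\Sigma,D)=0\quad\text{for all }K_\infty/K,\ \Sigma\text{ and }D\text{ as above.}
\end{equation}
This is Conjecture L of \cite[\S1]{Gre06}; see also \cite[\S5.2]{Gre10}. It extends the weak Leopoldt conjecture to arbitrary coefficients and arbitrary $\BZ_p^m$-extensions, and it is a standing hypothesis in the structure theorems of \cite{Gre06,Gre10,Gre16}. Theorem~\ref{thm:main} with $t\ge2$ shows that \eqref{eq:L} is false for every $p$, already for $m=1$ and $n=2$. One may take, for instance, $p=3$, $K=\BQ(\sqrt{-3})$ and $a=10$.

It is well known that a completely split prime can make $H^2(K_\Sigma/K_\infty,D)$ large through its local $H^2$. Such local contributions are excluded in \eqref{eq:L}. For the smallest $\Sigma$ in Theorem~\ref{thm:main}, every local $H^2$ is zero. To our knowledge no counterexample to \eqref{eq:L} has been recorded before. The evidence for it includes the following cases.
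\begin{enumerate}
\item For $D=\mu_{p^\infty}$ it holds for every $K_\infty$, by the finiteness of class numbers.
\item For $D=\BQ_p/\BZ_p$ it is the classical weak Leopoldt conjecture. This holds for the cyclotomic $\BZ_p$-extension, and for every $K_\infty$ if Leopoldt's conjecture holds for $K$ and $p$; see \cite{Gre78} and \cite[Chapter X, \S3]{NSW08}.
\item For the cyclotomic $\BZ_p$-extension and general $D$ it is studied in \cite[Appendice B]{PR95}. Kato proved it over $\BQ$ for the representations attached to modular forms \cite[Theorem 12.4]{Kat04}.
\item For elliptic curves over anticyclotomic $\BZ_p$-extensions, cases were obtained from Heegner points in \cite{Ber01}. Lim \cite{Lim24} gives further evidence for abelian varieties over arbitrary $\BZ_p$-extensions.
\end{enumerate}

The failure of \eqref{eq:L} is not special to quadratic fields. For a finite prime $v$ of $K$, put $s_v=1$ if $v\nmid p$, and $s_v=1+[K_v:\BQ_p]$ if $v\mid p$.

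\begin{theorem}\label{thm:general}
Let $K_\infty/K$ be any $\BZ_p^m$-extension, and let $S$ be a non-empty finite set of finite primes of $K$ which split completely in $K_\infty$. Then there are a set $\Sigma$ and a $G_\Sigma$-module $D\cong(\BQ_p/\BZ_p)^n$, with $n=1+\max_{v\in S}s_v$, such that
\[
\corank_\Lambda\Sha^2(K_\infty,\Sigma,D)\ge\sum_{v\in S}s_v-r_2(K).
\]
\end{theorem}

\begin{corollary}\label{cor:fields}
Suppose that $K$ is not totally real, and that infinitely many primes of some proper subfield $K'$ are inert in $K$. Then $r_2(K)>r_2(K')$. For every $p$ and every $m$ with $1\le m\le r_2(K)-r_2(K')$, there is a $\BZ_p^m$-extension $K_\infty/K$ for which $\corank_\Lambda\Sha^2(K_\infty,\Sigma,D)$ is unbounded as $\Sigma$ and $D\cong(\BQ_p/\BZ_p)^2$ vary.
\end{corollary}

By Chebotarev's theorem, such a subfield exists if $K$ has a non-trivial automorphism, if $[K:\BQ]$ is prime, or if the normal closure of $K$ has the full symmetric group as Galois group.

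Theorem~\ref{thm:main} also bears on the fine Selmer group $\Sha^1(K_\infty,\Sigma,D_a)$, whose Pontryagin dual we denote by $Y(K_\infty)$. For an abelian variety, the corresponding module is conjectured to be torsion over every $\BZ_p$-extension \cite{Lim24}. The theorem shows that this does not extend to $1$-motives. Two other expected properties fail as well.

\begin{corollary}\label{cor:fine}
In the situation of Theorem~\ref{thm:main}, suppose that $t\ge2$.

(1) Let $\widetilde K$ be the $\BZ_p^2$-extension of $K$. Then $Y(\widetilde K)$ is torsion but not pseudo-null.

(2) For every $\BZ_p$-extension $K_\infty\ne K^{\ac}$, the module $Y(K_\infty)$ is torsion and its $\lambda$-invariant is at least $(t-1)[K_\infty\cap K^{\ac}:K]-3$. In particular, these $\lambda$-invariants are unbounded.
\end{corollary}

For elliptic curves, pseudo-nullity is Conjecture B of Coates and Sujatha \cite{CS05}. For class groups, Hachimori and Sharifi \cite{HS05} showed that it can fail over non-commutative $p$-adic Lie extensions. The boundedness of Iwasawa invariants as the $\BZ_p$-extension varies was first studied by Greenberg \cite{Gre73} for class groups. Local bounds for fine Selmer groups of two-dimensional ordinary representations are proved, under additional hypotheses, in \cite{AABG26}.

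The use of completely split primes goes back to Iwasawa's construction of $\BZ_p$-extensions with positive $\mu$-invariant \cite{Iwa73}. There the split primes are made to ramify in an auxiliary extension of degree $p$, and they produce ambiguous ideal classes because they outnumber the units. We need classes of infinite order, so we make the split primes ramify in the coefficient module. This removes the local condition at these primes from the classes which come from $\BQ_p(1)$. Our representations are not semisimple. We make no claim about \eqref{eq:L} for semisimple representations, or for extensions such as the cyclotomic one in which no finite prime splits completely; compare Proposition~\ref{prop:devissage}.

\section{The proof}

\subsection{The Greenberg--Wiles formula and generic twists}

By a \emph{representation} we mean a finite-dimensional $\BQ_p$-vector space $W$ with a continuous linear action of $G_\Sigma$. Put $W^*=\Hom(W,\BQ_p(1))$ and
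\[
\Sha^i(W)=\Ker\Bigl(H^i(G_\Sigma,W)\lra\bigoplus_{v\in\Sigma}H^i(K_v,W)\Bigr).
\]
We write $h^0$ for the dimension of $H^0$. We shall use two standard consequences of Poitou--Tate duality. They follow by passage to the limit from the statements for finite modules in \cite[(8.6.7), (8.7.9)]{NSW08}. The first is
\begin{equation}\label{eq:PT}
\dim\Sha^1(W)=\dim\Sha^2(W^*).
\end{equation}
For the second, choose a subspace $L_v\subset H^1(K_v,W)$ for each $v\in\Sigma$, and let $L_v^\perp\subset H^1(K_v,W^*)$ be its annihilator under the local Tate pairing. Let $H^1_L(W)$ be the space of classes in $H^1(G_\Sigma,W)$ whose restriction lies in $L_v$ for all $v\in\Sigma$, and define $H^1_{L^\perp}(W^*)$ in the same way. The Greenberg--Wiles formula is
\begin{equation}\label{eq:GW}
\begin{split}
\dim H^1_L(W)-\dim H^1_{L^\perp}(W^*)={}&h^0(G_\Sigma,W)-h^0(G_\Sigma,W^*)\\
&+\sum_{v\in\Sigma}\bigl(\dim L_v-h^0(K_v,W)\bigr).
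\end{split}
\end{equation}
The sum includes the archimedean places, where $L_v=0$.

A continuous character $\kappa:\Gamma\to\BZ_p^\times$ extends to a ring homomorphism $\Lambda\to\BZ_p$. Write $W(\kappa)$ for the twist of $W$ by $\kappa$. We say that a statement holds for \emph{generic} $\kappa$ if there is a non-zero $f\in\Lambda$ such that it holds whenever $\kappa(f)\ne0$. Such characters exist, because a non-zero power series over $\BZ_p$ does not vanish identically on $(p\BZ_p)^m$. Since $\Lambda$ is a domain, finitely many generic conditions can be imposed at once. The notion is unchanged when $\kappa$ is replaced by $\kappa^{-1}$.

\begin{lemma}\label{lem:H0}
Let $W$ be a representation. For generic $\kappa$ we have $H^0(G_\Sigma,W(\kappa))=0$, and $H^0(K_v,W(\kappa))=0$ for every $v\in\Sigma$ which does not split completely in $K_\infty$.
\end{lemma}

\begin{proof}
Each of the Galois groups in question contains an element $g$ whose image $\gamma\in\Gamma$ is non-trivial. The polynomial $P(X)=\det(1-Xg\mid W)$ is non-zero and lies in $\BZ_p[X]$. The powers of $\gamma$ are linearly independent over $\BZ_p$, so $f=P(\gamma)\in\Lambda$ is non-zero. If $\kappa(f)\neq0$, then $g$ has no non-zero fixed vector in $W(\kappa)$.
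\end{proof}

The next proposition is a form of the specialization method used in \cite{Gre06}. We include its proof.

\begin{proposition}\label{prop:generic}
Let $D=V/T$, where $T$ is a $G_\Sigma$-stable lattice in a representation $V$. For $i=1,2$ and generic $\kappa$,
\[
\corank_\Lambda\Sha^i(K_\infty,\Sigma,D)=\dim\Sha^{3-i}(V^*(\kappa)).
\]
Moreover, $\Sha^1(\BQ_p(\kappa))=0$ for generic $\kappa$.
\end{proposition}

\begin{proof}
Let $F$ run over the finite extensions of $K$ in $K_\infty$. The places of $K_\infty$ above $\Sigma$ form a compact space. Hence a class which becomes trivial at all of them does so at some finite level, and
\[
\Sha^i(K_\infty,\Sigma,D)=\varinjlim_{F,k}\Sha^i(F,\Sigma,D[p^k]).
\]
Put $T^*=\Hom(D,\mu_{p^\infty})$. By Poitou--Tate duality for finite modules, the Pontryagin dual of this group is
\begin{equation}\label{eq:limit}
\varprojlim_{F,k}\Sha^{3-i}(F,\Sigma,T^*/p^kT^*)=\varprojlim_F\Sha^{3-i}(F,\Sigma,T^*),
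\end{equation}
the limit in $F$ being taken under corestriction. Let $G_\Sigma$ act on $\Lambda$ through $G_\Sigma\to\Gamma\subset\Lambda^\times$. By Shapiro's lemma, \eqref{eq:limit} is the kernel of
\[
\ell:H^{3-i}(G_\Sigma,T^*\otimes\Lambda)\lra\bigoplus_{v\in\Sigma}H^{3-i}(K_v,T^*\otimes\Lambda).
\]
This identification is $\Lambda$-linear up to the involution $\gamma\mapsto\gamma^{-1}$, which does not affect ranks.

Let $G$ be $G_\Sigma$ or the absolute Galois group of $K_v$ for some $v\in\Sigma$. The $\Lambda$-modules $H^j(G,T^*\otimes\Lambda)$ are finitely generated, and they are killed by $p$ for $j\ge3$. So there is a non-zero $f\in p\Lambda$ such that all of them, and also the cokernel of $\ell$, become free over $\Lambda[1/f]$.

Suppose that $\kappa(f)\ne0$. Choose a basis $\gamma_1,\dots,\gamma_m$ of $\Gamma$, and put $x_k=\gamma_k-\kappa(\gamma_k)$ and $\Lambda_k=\Lambda/(x_1,\dots,x_k)$. The $x_k$ form a regular sequence, so there are exact sequences
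\[
0\lra T^*\otimes\Lambda_{k-1}\xrightarrow{\ x_k\ }T^*\otimes\Lambda_{k-1}\lra T^*\otimes\Lambda_k\lra0.
\]
Multiplication by $x_k$ is injective on a free $\Lambda_{k-1}[1/f]$-module. Therefore the long exact sequences give, by induction on $k$,
\[
H^j(G,T^*\otimes\Lambda_k)[1/f]=H^j(G,T^*\otimes\Lambda)\otimes_\Lambda\Lambda_k[1/f]\quad\text{for all }j.
\]
For $k=m$ we have $\Lambda_m[1/f]=\BQ_p$, and the left side is $H^j(G,V^*(\kappa))$. The source, target and cokernel of $\ell$ are free over $\Lambda[1/f]$, so the rank of its kernel is unchanged by this specialization. This proves the first assertion.

For $D=\mu_{p^\infty}$ we have $T^*=\BZ_p$. Each group $\Sha^1(F,\Sigma,\BZ_p)$ is zero, since $F$ has no unramified $\BZ_p$-extension. Thus \eqref{eq:limit} vanishes for $i=2$, and the second assertion follows from the first.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}

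Let $A$ be a torsion-free group of $\Sigma$-units of $K$. We use the following notation:
\begin{itemize}
\item $T_A$ is the Tate module of $D_A$, and $V_A=T_A\otimes\BQ_p$;
\item $D_A^*=\Hom(T_A,\mu_{p^\infty})$, which is isomorphic to $(\BQ_p/\BZ_p)^{1+\rank A}$ as a group;
\item $\Sigma_0$ is the set of finite primes in $\Sigma$ which split completely in $K_\infty$;
\item $W_\kappa=\BQ_p(1)(\kappa)$, so that $W_\kappa^*=\BQ_p(\kappa^{-1})$.
\end{itemize}
There is an exact sequence
\begin{equation}\label{eq:kummer}
0\lra\BQ_p(1)\lra V_A\lra A\otimes\BQ_p\lra0.
\end{equation}
Its connecting homomorphism over any extension of $K$ is the Kummer map. For a finite prime $v$, Kummer theory gives
\[
H^1(K_v,\BQ_p(1))=\Bigl(\varprojlim_k K_v^\times/K_v^{\times p^k}\Bigr)\otimes_{\BZ_p}\BQ_p,
\]
a space of dimension $s_v$. If $v\nmid p$, the valuation identifies it with $\BQ_p$.

For $v\in\Sigma_0$, every $\kappa$ is trivial on the decomposition group at $v$, so $H^1(K_v,W_\kappa)=H^1(K_v,\BQ_p(1))$. We define local conditions $L_v\subset H^1(K_v,W_\kappa)$ by
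\[
L_v=\begin{cases}\text{the span of the image of }A&\text{if }v\in\Sigma_0,\\ 0&\text{if }v\in\Sigma\setminus\Sigma_0.\end{cases}
\]

\begin{proposition}\label{prop:key}
For generic $\kappa$ we have $\Sha^1(V_A(\kappa))\cong H^1_L(W_\kappa)$, and
\begin{equation}\label{eq:key}
\corank_\Lambda\Sha^2(K_\infty,\Sigma,D_A^*)=\sum_{v\in\Sigma_0}\dim L_v-r_2(K)+\dim H^1_{L^\perp}(\BQ_p(\kappa^{-1})).
\end{equation}
\end{proposition}

\begin{proof}
Twist \eqref{eq:kummer} by a generic $\kappa$. By Lemma~\ref{lem:H0}, the sequence
\[
0\lra H^1(G_\Sigma,W_\kappa)\xrightarrow{\ \iota\ }H^1(G_\Sigma,V_A(\kappa))\lra A\otimes H^1(G_\Sigma,\BQ_p(\kappa))
\]
is exact. The last map sends $\Sha^1(V_A(\kappa))$ into $A\otimes\Sha^1(\BQ_p(\kappa))$, which is zero by Proposition~\ref{prop:generic}. Hence $\Sha^1(V_A(\kappa))$ lies in the image of $\iota$.

Let $y\in H^1(G_\Sigma,W_\kappa)$, and let $v\in\Sigma$ be finite. The class $\iota(y)$ is trivial at $v$ if and only if the restriction of $y$ lies in the image of the connecting map
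\[
H^0(K_v,A\otimes\BQ_p(\kappa))\lra H^1(K_v,W_\kappa).
\]
If $v\notin\Sigma_0$, the source is zero by Lemma~\ref{lem:H0}. If $v\in\Sigma_0$, this is the Kummer map on $A\otimes\BQ_p$. In both cases the image is $L_v$. At an archimedean place, $H^1$ of any representation vanishes. Thus $\iota$ induces the asserted isomorphism.

By Proposition~\ref{prop:generic}, the left side of \eqref{eq:key} is therefore $\dim H^1_L(W_\kappa)$. We compute this by \eqref{eq:GW}. The two global terms vanish by Lemma~\ref{lem:H0}. For finite $v$ we have $h^0(K_v,W_\kappa)=0$: this follows from Lemma~\ref{lem:H0} if $v\notin\Sigma_0$, and from $H^0(K_v,\BQ_p(1))=0$ if $v\in\Sigma_0$. Since $\Gamma$ is torsion-free, complex conjugation at a real place acts on $W_\kappa$ by $-1$, so real places contribute $0$. Each complex place contributes $-1$. This gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
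Put $r=\max_{v\in S}s_v$. For each $v\in S$, the $r$-tuples in $K_v^\times$ which span $H^1(K_v,\BQ_p(1))$ form a non-empty open set. By weak approximation, there are $a_1,\dots,a_r\in K^\times$ which span $H^1(K_v,\BQ_p(1))$ for every $v\in S$. They are multiplicatively independent, as one sees at a prime with $s_v=r$. Let $A$ be the group they generate, and choose $\Sigma\supset S$ so that they are $\Sigma$-units. Then $S\subset\Sigma_0$, and $\dim L_v=s_v$ for $v\in S$. By \eqref{eq:key}, the module $D=D_A^*$ has the required property.
\end{proof}

For the exact value in Theorem~\ref{thm:main}, we need two familiar facts about the splitting of primes.

\begin{lemma}\label{lem:split}
Let $K$ be imaginary quadratic.

(1) An inert prime $q\neq p$ splits completely in $K_\infty$ if and only if $K_\infty=K^{\ac}$.

(2) No prime above $p$ splits completely in $K_\infty$.
\end{lemma}

\begin{proof}
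Put $\CG=\Gal(\widetilde K/K)$. The class group and the unit group of $K$ are finite. Hence the reciprocity map on the local units above $p$, together with the logarithm, identifies $\CG\otimes\BQ_p$ with $K\otimes\BQ_p$. This is compatible with complex conjugation. The subgroup $\Gal(\widetilde K/K^{\ac})$ is the intersection of $\CG$ with the fixed line $\BQ_p\subset K\otimes\BQ_p$.

(1) The Frobenius element of the principal prime $(q)$ corresponds to $\pm\log_pq$, which spans the fixed line. So it lies in $\Gal(\widetilde K/K^{\ac})$, and in no other proper closed subgroup of $\CG$ with torsion-free quotient.

(2) It suffices to show that the decomposition group in $\CG$ has rank $2$. If there is only one prime above $p$, its inertia group already has rank $2$. Suppose that $(p)=\fp\bar\fp$ with $\fp\ne\bar\fp$, and let $\pi$ generate a positive power of $\fp$. The inertia group at $\fp$ spans the summand $K_\fp$ of $K\otimes\BQ_p=K_\fp\oplus K_{\bar\fp}$. By the reciprocity law, the local Artin symbol of $\pi$ at $\fp$ corresponds to $\pm\log_{\bar\fp}\pi\in K_{\bar\fp}$. This is non-zero, since $\pi$ is a unit at $\bar\fp$ and not a root of unity.
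\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be generated by $a$. Then $T_A$ has rank $2$ and $\bigwedge^2T_A\cong\BZ_p(1)$. The exterior product gives $D_A^*\cong D_a$ and $V_A^*\cong V_A$. By Proposition~\ref{prop:generic} and \eqref{eq:PT}, for generic $\kappa$ we have
\[
\begin{split}
\corank_\Lambda\Sha^1(K_\infty,\Sigma,D_a)&=\dim\Sha^2(V_A(\kappa))=\dim\Sha^1(V_A(\kappa^{-1}))\\
&=\corank_\Lambda\Sha^2(K_\infty,\Sigma,D_a).
\end{split}
\]
Call this common value $c$.

Put $S=\{q_1,\dots,q_t\}$ if $K_\infty=K^{\ac}$, and $S=\emptyset$ otherwise. By Lemma~\ref{lem:split}, the set $\Sigma_0$ contains no prime above $p$, and its primes dividing $a$ are exactly those in $S$. Hence $L_v$ is the whole line $H^1(K_v,W_\kappa)$ for $v\in S$, and $L_v=0$ for $v\notin S$. Formula \eqref{eq:key} becomes
\begin{equation}\label{eq:c}
c=|S|-1+\dim H^1_{L^\perp}(\BQ_p(\kappa^{-1})).
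\end{equation}
Here $H^1_{L^\perp}(\BQ_p(\kappa^{-1}))$ consists of the classes in $H^1(G_\Sigma,\BQ_p(\kappa^{-1}))$ which are trivial at the primes in $S$. It remains to bound this space.

Let $M$ be the maximal abelian pro-$p$ extension of $K_\infty$ in $K_\Sigma$ in which all primes above $S$ split completely, and put $X=\Gal(M/K_\infty)$. There is an exact sequence
\[
\textstyle\bigwedge^2\Gamma=H_2(\Gamma,\BZ_p)\lra X_\Gamma\lra\Gal(M/K)^{\mathrm{ab}}\lra\Gamma\lra0.
\]
By class field theory, $\Gal(M/K)^{\mathrm{ab}}$ is a finitely generated $\BZ_p$-module of rank at most $2$. It follows that $\rank_{\BZ_p}X_\Gamma\le1$, both for $m=1$ and for $m=2$. If $K_\infty=K^{\ac}$, then $q_1$ splits completely in $M/K$. By Lemma~\ref{lem:split}(1), the rank of $\Gal(M/K)^{\mathrm{ab}}$ is then $1$, so $X_\Gamma$ is finite. By Nakayama's lemma, $X$ is finitely generated over $\Lambda$. The same lemma, after localizing at the augmentation ideal, gives $\rank_\Lambda X\le\rank_{\BZ_p}X_\Gamma$.

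For $\kappa\ne1$ we have $H^1(\Gamma,\BQ_p(\kappa^{-1}))=0$. So restriction to $K_\infty$ gives an injection
\[
H^1_{L^\perp}(\BQ_p(\kappa^{-1}))\lra\Hom_\Gamma(X,\BQ_p(\kappa^{-1})).
\]
For generic $\kappa$, the target has dimension $\rank_\Lambda X$. Thus the last term of \eqref{eq:c} is $0$ if $K_\infty=K^{\ac}$, and it is at most $1$ otherwise. In the first case $c=t-1$. In the second case $c\le0$, whence $c=0$.

Finally, suppose that $K_\infty=K^{\ac}$ and that $\Sigma$ consists of the places dividing $pa\infty$. We check that $H^2(K_{\infty,w},D_a)=0$ for each $w$ above $\Sigma$. If $w\mid q_j$, then $K_{\infty,w}=K_{q_j}$, and the group is dual to $H^0(K_{q_j},T_A)$. This is zero by \eqref{eq:kummer}, because $H^0(K_{q_j},\BQ_p(1))=0$ and the Kummer class of $a$ at $q_j$ is non-zero. If $w\mid p$, then $p^\infty$ divides $[K_{\infty,w}:\BQ_p]$ by Lemma~\ref{lem:split}(2), so $K_{\infty,w}$ has $p$-cohomological dimension at most $1$. The archimedean places are complex. The last assertion of the theorem follows.
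\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
We have $r_2(K)\ge[K:K']\,r_2(K')$ and $r_2(K)>0$, so $r_2(K)>r_2(K')$. For a number field $F$, let $\CG_F$ be the Galois group of the compositum of its $\BZ_p$-extensions. It has rank $r_2(F)+1+\delta_F$, where $\delta_F$ is the rank of the kernel of the map from $\mathcal O_F^\times\otimes\BZ_p$ to the pro-$p$ completion of the local units above $p$. The kernel for $K'$ embeds in the kernel for $K$, so $\delta_{K'}\le\delta_K$.

The inclusion of id\`ele class groups induces a homomorphism $\CG_{K'}\to\CG_K$. By the above, its cokernel has rank at least $r_2(K)-r_2(K')$. Let $K_\infty/K$ correspond to a quotient $\BZ_p^m$ of this cokernel. Suppose that $\fq'\nmid p$ is a prime of $K'$ which is inert in $K$, and let $\fq$ be the prime above it. A uniformizer at $\fq'$ is also one at $\fq$, so the Frobenius element of $\fq'$ maps to that of $\fq$. Hence $\fq$ splits completely in $K_\infty$. Now apply Theorem~\ref{thm:general} to arbitrarily large sets of such primes.
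\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fine}]
All the modules in question are torsion by Theorem~\ref{thm:main}.

(1) Let $h$ be a topological generator of $H=\Gal(\widetilde K/K^{\ac})$. The kernel of the restriction map
\[
\Sha^1(K^{\ac},\Sigma,D_a)\lra\Sha^1(\widetilde K,\Sigma,D_a)^H
\]
lies in $H^1(H,H^0(\widetilde K,D_a))$, which is a subquotient of $D_a$. So the dual map $Y(\widetilde K)/(h-1)\to Y(K^{\ac})$ has a cokernel which is finitely generated over $\BZ_p$. By Theorem~\ref{thm:main}, the module $Y(\widetilde K)/(h-1)$ then has rank at least $t-1>0$ over $\BZ_p[[\Gal(K^{\ac}/K)]]$. Thus the height one prime $(h-1)$ belongs to the support of $Y(\widetilde K)$.

(2) Put $F=K_\infty\cap K^{\ac}$ and $e=[F:K]$. There are $te$ primes of $F$ dividing $a$, so $U=\mathcal O_F[1/a]^\times$ has rank $(t+1)e-1$. Let $N$ be the kernel of
\[
U\otimes\BQ_p\lra\bigoplus_{w\mid p}H^1(F_w,\BQ_p(1)).
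\]
The image lies in the span of the local units, which has dimension $2e$. Hence $\dim N\ge(t-1)e-1$.

By Kummer theory, $N$ is a subspace of $H^1(K_\Sigma/F,\BQ_p(1))$. The kernel of the map from this space to $H^1(K_\Sigma/F,V_A)$ is spanned by $a$, and $a\notin N$ because $\log_pa\ne0$. The classes in $N$ are trivial at all places not dividing $a$. At a place $w\mid a$, the map $H^1(F_w,\BQ_p(1))\to H^1(F_w,V_A)$ is zero. So $N$ embeds in $\Sha^1(F,\Sigma,V_A)$, and $\Sha^1(F,\Sigma,D_a)$ has $\BZ_p$-corank at least $(t-1)e-1$.

As in (1), the kernel of restriction from $F$ to $K_\infty$ is a subquotient of $D_a$, so it has $\BZ_p$-corank at most $2$. This gives the stated bound. The $\BZ_p$-extensions of $K$ are parametrized by $\mathbb P^1(\BQ_p)$, and $e$ tends to infinity as $K_\infty$ approaches $K^{\ac}$.
\end{proof}

\medskip

We end with two results on possible ways of repairing \eqref{eq:L}. The first shows that it is not enough to forbid ramification outside $p$.

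\begin{proposition}\label{prop:wild}
For every $p$ there is a counterexample to \eqref{eq:L} in which $K$ is a quartic CM field, $m=1$, and $\Sigma$ consists of the places above $p$ and $\infty$.
\end{proposition}

\begin{proof}
Choose a real quadratic field $K^+$ in which $p$ splits, and let $\varepsilon$ be its fundamental unit. By weak approximation, there is a totally imaginary quadratic extension $K/K^+$ in which one prime above $p$ splits as $\fp\bar\fp$ and the other is inert. Let $v$ be the prime of $K$ above the latter.

Let $K_\infty$ be the compositum of the $\BZ_p$-extensions of $K$ unramified outside $\fp\bar\fp$. By class field theory, $\Gamma\otimes\BQ_p$ is the quotient of $K_\fp\oplus K_{\bar\fp}=\BQ_p^2$ by the line spanned by the logarithm of $\varepsilon$, which is the diagonal. So $\Gamma\cong\BZ_p$, and complex conjugation acts on it by $-1$. The prime $v$ is unramified in $K_\infty$ and fixed by complex conjugation. Its Frobenius element therefore equals its own inverse, and $v$ splits completely.

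Let $A$ be a torsion-free subgroup of finite index in $\mathcal O_K[1/p]^\times$, and let $\pi$ generate a positive power of $\fp$. Then $A$ contains positive powers of $p$, $\varepsilon$ and $\pi/\bar\pi$. The first has non-zero valuation at $v$. The other two are units at $v$ of infinite order. Their logarithms are non-zero, and they lie in $\BQ_p$ and in the trace zero line of $K_v$ respectively. Hence $\dim L_v=3$. Since $r_2(K)=2$, formula \eqref{eq:key} shows that $\Sha^2(K_\infty,\Sigma,D_A^*)$ has positive corank.
\end{proof}

The second shows that, without completely split primes, a positive corank cannot arise from extensions of representations alone. For $D=V/T$, put $c(V)=\corank_\Lambda\Sha^2(K_\infty,\Sigma,D)$. By Proposition~\ref{prop:generic}, this does not depend on $T$.

\begin{proposition}\label{prop:devissage}
Suppose that $\Sigma_0=\emptyset$. For every exact sequence of representations $0\to V_1\to V\to V_2\to0$, we have $c(V)\le c(V_1)+c(V_2)$.
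\end{proposition}

\begin{proof}
Let $\kappa$ be generic. By Lemma~\ref{lem:H0}, we have $H^0(K_v,V_1^*(\kappa))=0$ for all finite $v\in\Sigma$. So $H^1(K_v,V_2^*(\kappa))\to H^1(K_v,V^*(\kappa))$ is injective for all $v\in\Sigma$. It follows that
\[
\Sha^1(V_2^*(\kappa))\lra\Sha^1(V^*(\kappa))\lra\Sha^1(V_1^*(\kappa))
\]
is exact. Proposition~\ref{prop:generic} now gives the inequality.
\end{proof}

\end{document}
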